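# Finite-time blow-up of the supersymmetric gradient flow in the Wess-Zumino model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decide whether the supersymmetric gradient flow of the four-dimensional Wess-Zumino model exists beyond perturbation theory. Its half-BPS sector is shown to obey a Burgers equation, which yields exact solutions of the interacting flow. Starting from one of them, we prove that the flow blows up before any given flow time on an open set of Euclidean field configurations. This holds for any number of chiral superfields and every polynomial superpotential of degree at least three. The flow, although ultraviolet finite at every perturbative order, is therefore undefined on a set of positive measure in the cutoff path integral. In the massless one-field model, the only local flow that has the classical symmetries and escapes this conclusion is the heat equation.

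*Keywords:* gradient flow, supersymmetry, blow-up

## 1. Introduction

The use of gradient flow [1,2] in field theory rests on two properties. The flow can be applied to every field configuration, and correlation functions of the flowed fields are ultraviolet (UV) finite. Both are established for Yang-Mills theory. Finiteness holds to all orders [3], and the flow exists for all flow times, on the lattice [2] as well as for smooth fields on a closed four-manifold [4]. Interacting scalar flows are less well behaved, because bare couplings in the flow equation spoil finiteness [5].

Flows that respect supersymmetry (SUSY) have been constructed for super Yang-Mills theory [6,7] and for supersymmetric QCD [8]. For the Wess-Zumino model, Kadoh, Kikuchi and Ukita obtained a flow that commutes with off-shell SUSY and gave its formal solution [9]. They later showed that, with renormalization-invariant couplings and initial condition, all its correlation functions are UV finite at every order of perturbation theory [10]. To our knowledge this is the strongest result on the Wess-Zumino flow.

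Both works use the iterative solution, so they leave the first property open. It is not automatic. The flowed chiral and antichiral fields are not complex conjugates, and the action is complex, so it gives no bound on the solution.

In this paper, we settle the existence question for all polynomial superpotentials. We find exact solutions of the nonlinear flow, including a wave that becomes singular at a finite flow time. We prove that this singularity survives every small four-dimensional perturbation. We then show that it is reached from fields obeying the reality condition of the Euclidean path integral. Consequently the flow is defined for almost all configurations, at all cutoffs, only if the model is free.

Several tools are borrowed. Poláčik and Šverák [11] obtained blow-up for the complex Burgers equation from the Cole-Hopf transformation [12]. That is the closest earlier work, but it concerns one scalar equation in one dimension. Fourier series with one-sided support were used to produce complex singularities in [13,14]. Transfer from high to low frequencies in the second iterate is the mechanism of [15], applied to heat flows of Yang-Mills type in [16]. We also use the parameter trick of [17], Cauchy-Kovalevskaya estimates of the type in [18], and the concavity method of [19]. The estimates needed from these methods are derived below.

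Section 2 recalls the flow and defines its lifetime. The main result is stated in Sec. 3.1, exact solutions are given in Sec. 3.2, and the proof follows in Secs. 3.3–3.5. Section 4 treats flows with other couplings, and Sec. 5 is a summary. Two standard estimates are proved in the appendices.

## 2. Wess-Zumino flow

### 2.1. Flow equation

We use the conventions of [9] and work on a four-torus of side $L$. Let $W$ be a polynomial of degree $n$ in any finite number of chiral superfields, and let $\bar W$ have the conjugate coefficients. We write $W'$ for the gradient and $W''$ for the Hessian. The flow of [9] is

$$
\partial_t\Psi=\Box\Psi-\tfrac14\bar D\bar D\,\bar W'(\bar\Psi),\qquad
\partial_t\bar\Psi=\Box\bar\Psi-\tfrac14 DD\,W'(\Psi). \tag{1}
$$

The Grassmann-independent part of any solution solves the equations with the fermions set to zero. It is therefore enough to prove blow-up for these. Writing the flowed auxiliary fields as $G=ih$ and $\bar G=i\bar h$, we have

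$$
\begin{aligned}
\partial_t\phi&=\Box\phi-\bar W''(\bar\phi)\bar h, &\qquad \partial_t h&=\Box\big(h-\bar W'(\bar\phi)\big),\\
\partial_t\bar\phi&=\Box\bar\phi-W''(\phi)h, &\qquad \partial_t \bar h&=\Box\big(\bar h-W'(\phi)\big).
\end{aligned}\tag{2}
$$

We put $u=(\phi,\bar\phi,h,\bar h)$ and call a configuration *physical* if

$$
(\phi,\bar\phi,G,\bar G)=(A,A^*,F,F^*). \tag{3}
$$

These are the initial values that occur in the path integral. The flow of [10] is (1) for a cubic $W$, with the initial fields multiplied by a positive constant. This preserves (3), so our results cover it.

### 2.2. Lifetime of the flow

For $f=\sum_pf_pe^{ipx}$, with $p$ in any countable subset of $\mathbb R^4$, define

$$
\|f\|_s=\sum_p(1+|p|)^s|f_p|,\qquad
|u|_s=\|\phi\|_s+\|\bar\phi\|_s+\|h\|_{s-1}+\|\bar h\|_{s-1}. \tag{4}
$$

Let $X$ be the Banach space with norm $|u|_0$. It contains the smooth fields on every torus, which will allow us to rescale. The flow preserves periodicity.

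Write (2) as $\partial_tu=\Box u+\mathcal N_W(u)$. When we perturb $W$, we allow $W$ and $\bar W$ to vary independently among polynomials of degree at most $n$. Appendix A gives three facts.

**(L1)** Each $u_0\in X$ has a unique solution on a maximal interval $[0,T_*)$. If $T_*<\infty$, then $|u(t)|_0\to\infty$ as $t\to T_*$. We call $T_*=T_*(W,u_0)$ the lifetime.

**(L2)** If $T<T_*$, the same holds for nearby $(W,u_0)$, and $u(T)\in X$ depends continuously on them.

**(L3)** For $(\tau,\eta)\in\mathbb C\times\mathbb C^4$ with $\operatorname{Re}\tau>0$, consider

$$
\partial_sw=\tau\big(\Box w+\mathcal N_W(w)\big)+\eta_\mu\partial_\mu w,\qquad w|_{s=0}=u_0. \tag{5}
$$

The set of $(W,u_0,\tau,\eta)$ for which $w$ reaches $s=1$ is open. On this set $w|_{s=1}$ is continuous in the norm $|\cdot|_1$ and holomorphic in $(\tau,\eta)$.

For real parameters, $w(s,x)=u(s\tau,x+s\eta)$. Hence $w(1,0)$ is a holomorphic extension of $u(\tau,\eta)$. In particular, $u$ is real analytic for $0<t<T_*$.

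We call $(W,u_0)$ *stably singular* if $T_*$ is bounded on a neighborhood of it. Such pairs form an open set. By (L2), a configuration that flows into a stably singular one is itself stably singular.

## 3. Blow-up of the Wess-Zumino flow

### 3.1. Main result

**Theorem 1.** *Let $n\ge3$ and $T>0$, and let $u_0$ be any smooth physical configuration on the torus. There is a physical trigonometric polynomial $u_1$ on the torus such that $T_*<T$ on a neighborhood of $u_0+u_1$ in $X$. If $n=3$, then for any $\gamma>0$ the fields $(A,F)$ of $u_1$ can be taken arbitrarily small in $H^{-1-\gamma}\times H^{-2-\gamma}$.*

Let $V_\Lambda$ be the finite-dimensional real space of physical configurations with momenta $|p|\le\Lambda$. It is the bosonic integration domain of the model with a sharp momentum cutoff, a regularization that preserves SUSY. Taking $u_0=0$ gives the following.

**Corollary 1.** *If $n\ge3$ and $T>0$, then for all sufficiently large $\Lambda$ the flow fails to reach time $T$ on a nonempty open subset of $V_\Lambda$. If $n\le2$, the flow is linear and exists for all times.*

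For the model $W=\frac m2\Phi^2+\frac g3\Phi^3$ of [9], the path-integral weight after fermion integration is a nonzero real analytic function on $V_\Lambda$. It therefore vanishes only on a null set, and the singular configurations cannot be neglected.

There is no conflict with [10]. In the variables $g\phi$, $g^*\bar\phi$, $g^*h$, $g\bar h$, the coupling drops out of (2). By (L2) at $u_0=0$, the singular configurations satisfy $|u|_0\ge c/|g|$ with $c=c(T,m)>0$. They recede to infinity as $g\to0$.

The Sobolev spaces in Theorem 1 are those that carry the free fields in four dimensions. Configurations with arbitrarily short lifetime are thus dense in these spaces.

### 3.2. BPS flow and exact solutions

Put $q=n-1\ge2$, and let $W_n$ be the homogeneous part of $W$ of top degree. At a maximum of $\operatorname{Re}W_n$ on the unit sphere, $W_n'$ is a positive multiple of the conjugate position vector. After rescaling this vector we obtain $\omega\ne0$ with

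$$
W_n'(\omega)=\omega^*,\qquad W_n''(\omega)\,\omega=q\,\omega^*.
$$

The second relation is Euler's identity. Consider fields that depend only on $t$ and $x\equiv x_1$, of the form

$$
\phi=\omega f,\qquad\bar\phi=\omega^*f,\qquad h=-\omega\,\partial_xv,\qquad\bar h=-\omega^*\partial_xv. \tag{6}
$$

They solve (2) for the superpotential $W_n$ provided that

$$
\partial_tf=\partial_x^2f+qf^{q-1}\partial_xv,\qquad
\partial_tv=\partial_x^2v+qf^{q-1}\partial_xf. \tag{7}
$$

The configuration (6) is physical when $f$ is real and $v$ is imaginary.

The condition $v=f+\text{const}$ means $G=-i\partial_x\phi$ and $\bar G=-i\partial_x\bar\phi$. Then the SUSY variations of both fermions vanish for parameters with $\epsilon=-i\sigma_1\bar\epsilon$, so the configuration is half-BPS. The flow preserves this condition and reduces to the generalized Burgers equation

$$
\partial_tf=\partial_x^2f+\partial_x(f^q). \tag{8}
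$$

For the model of [9] the mass can be included exactly. Let $H(t,x)$ be any solution of $\partial_tH=\partial_x^2H$, and put $f=\partial_xH/H$. Then $f$ solves (8) with $q=2$ [12]. Since $m\phi+g\phi^2=[(g\phi+m/2)^2-m^2/4]/g$, substitution in (2) shows that

$$
\phi=\frac{f-m/2}{g},\qquad\bar\phi=\frac{f-m/2}{g^*},\qquad
G=-\frac{i\,\partial_xf}{g^*},\qquad\bar G=-\frac{i\,\partial_xf}{g} \tag{9}
$$

is an exact solution of the interacting flow. The choice $H=e^{m^2t/4}\cosh(mx/2)$ gives the familiar static domain wall. A complex $H$ can develop zeros, and these are singularities, as in [11].

We need one singular solution for general $q$. Choose $\mu$ with $q\mu^{q-1}=-2i$, and set

$$
P(U)=-(U^q-\mu^q)-i(U-\mu).
$$

Then $P(\mu)=0$ and $P'(\mu)=i$. The function

$$
z=(U-\mu)\exp\int_\mu^U\Big(\frac{i}{P(y)}-\frac1{y-\mu}\Big)dy
$$

is invertible near $U=\mu$. Its inverse $U(z)=\mu+z+O(z^2)$ obeys $iz\,dU/dz=P(U)$. Let $\rho$ be the radius of convergence of $U$. For $0<r<\rho$, define

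$$
f=U(re^{i\xi}),\qquad v=f-\mu,\qquad \xi=x-it. \tag{10}
$$

Here $\partial_xf=P(f)$ and $\partial_tf=-i\partial_xf$, so (8) holds. This is a periodic travelling wave of imaginary velocity, which we denote by $u_r$. For $q=2$ we have $\mu=-i$ and $U=1/(z+i)$.

To locate its singularity, use the function

$$
I(U)=-\int_U^\infty\frac{dy}{P(y)}=\frac{U^{1-q}}{q-1}\big(1+O(U^{-1})\big),
$$

which is holomorphic near $U=\infty$. Where $|f|$ is large, $\xi-I(f)$ is locally constant. A solution that takes a large value therefore reaches infinity at a finite complex $\xi$. A nonconstant entire function is unbounded, so $\rho<\infty$.

Let $re^{i\xi_*}$ be a singular point on $|z|=\rho$. Then $\xi_*=x_*-it_*$ with $t_*=\log(\rho/r)$. As $\xi\to\xi_*$ we have $f\to\infty$, since otherwise the local existence theorem for $df/d\xi=P(f)$ would continue $f$ across $\xi_*$. Hence $\xi-\xi_*=I(f)$. It follows that $f$ can be continued along small circles around $\xi_*$, with

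$$
f\simeq\big[(q-1)(\xi-\xi_*)\big]^{-1/(q-1)}. \tag{11}
$$

This is a simple pole of residue one for $q=2$, and a branch point for $q\ge3$.

### 3.3. Stability of the singularity

**Lemma 1.** *The pair $(W_n,u_r(0))$ is stably singular.*

The perturbations here are arbitrary. They need not be BPS, have the form (6), or depend on one coordinate. The proof uses the fact that the real $(t,x)$ plane is the complex $\xi$ plane. The singularity can therefore be encircled within real spacetime.

*Proof.* Suppose the contrary. Then there are superpotentials $W^{(j)}\to W_n$ and solutions $u^{(j)}$ with $u^{(j)}(0)\to u_r(0)$ in $X$, all with lifetime greater than $t_*+1$.

*Step 1: convergence in a complex domain.* For the initial value $u_r(0)$, equation (5) is solved by the wave with

$$
z=re^{ix}e^{s(\tau+i\eta_1)}.
$$

This solution reaches $s=1$ whenever $r|e^{\tau+i\eta_1}|<\rho$. Use the complex coordinates $\xi$ and $y=(t,x_\perp)$, where $x_\perp$ denotes the other three directions. By (L3), $u^{(j)}$ extends holomorphically, for large $j$, to a neighborhood of any compact subset of

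$$
\{\operatorname{Im}\xi>\operatorname{Im}\xi_*,\ \operatorname{Re}t>0\}. \tag{12}
$$

The extensions converge there to $u_r$, uniformly under real translations of $x_\perp$.

*Step 2: the flow as an evolution in $\xi$.* Put

$$
E=h-\bar W'(\bar\phi),\qquad \bar E=\bar h-W'(\phi),\qquad Y=(\phi,\bar\phi,E,\bar E).
$$

The equations (2) become

$$
\Box\phi=\partial_t\phi+\bar W''(\bar\phi)\big(\bar E+W'(\phi)\big),\qquad
\Box E=\partial_tE+\bar W''(\bar\phi)\,\partial_t\bar\phi,
$$

together with their barred partners. In the new coordinates, $\Box=\partial_\xi^2+\partial_\perp^2$, and $\partial_t$ is replaced by $\partial_t-i\partial_\xi$. Thus $Z=(Y,\partial_\xi Y,\partial_yY)$ satisfies

$$
\partial_\xi Z=\sum_{b=1}^4M_b\frac{\partial Z}{\partial y_b}+Q_W(Z). \tag{13}
$$

Here $Q_W$ is a polynomial whose coefficients depend continuously on $W$. The matrices $M_b$ are constant. Each of their columns has at most one nonzero entry, equal to $\pm1$. The wave gives a solution $Z_*(\xi)$ that does not depend on $y$.

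Fix $y^0=(t_*,x_\perp^0)$ with $x_\perp^0$ real. For a Taylor series $Z=\sum_\alpha Z_\alpha(y-y^0)^\alpha$, define

$$
[Z]_R=\sum_\alpha|Z_\alpha|R^{|\alpha|},
$$

using the $\ell^1$ norm on components. Appendix B proves the following statement.

**(CK)** *Let $Z_*$ be holomorphic near the closed disc $|\xi-\xi_0|\le\varrho$, and let $R>\varrho$. Suppose that Cauchy data at $\xi_0$ converge to $Z_*(\xi_0)$ in $[\,\cdot\,]_R$. For large $j$ they determine a unique holomorphic solution of (13) on the open disc, with $W=W^{(j)}$. These solutions converge to $Z_*$ in $[\,\cdot\,]_{R-\varrho}$, uniformly on the disc.*

*Step 3: continuation around the singularity.* Take $\delta>0$ small, with $24\delta<\min(t_*,1)$. Let $B_k$ be the disc of radius $\delta/2$ centered at

$$
\xi_k=\xi_*+i\delta e^{2\pi ik/16},\qquad k=0,\dots,16.
$$

Since $2\sin(\pi/16)<1/2$, each $B_k$ contains $\xi_{k+1}$. The closure of $B_0$ lies in the half-plane of (12).

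By Step 1 and Cauchy's estimates, the data of $u^{(j)}$ at $\xi_0$ converge in $[\,\cdot\,]_{12\delta}$. Apply (CK) successively in $B_0,\dots,B_{16}$, continuing $Z_*$ along the chain. Each application costs $\delta/2$ in the radius. We obtain holomorphic solutions $Z^{(j,k)}$ on

$$
B_k\times\{|y_b-y_b^0|<2\delta\}.
$$

Consecutive ones agree on the overlaps, and as $j\to\infty$ they converge to the continued $Z_*$.

These solutions coincide with the true flow at real points. Indeed, consider

$$
\Sigma_k=\{(t,x,x_\perp)\ \text{real}:\ x-it\in B_k,\ |x_\perp-x_\perp^0|_\infty<2\delta\}.
$$

On $\Sigma_k$ we have $|t-t_*|<3\delta/2$. So $\Sigma_k$ lies both in the domain of $Z^{(j,k)}$ and within the lifetime of $u^{(j)}$. On $\Sigma_0$ the two solutions agree, by uniqueness in (CK). Both are real analytic, each $\Sigma_k$ is connected, and $\Sigma_k\cap\Sigma_{k+1}$ is open and nonempty. By induction they agree on every $\Sigma_k$.

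Let $\Gamma$ be the circle $|\xi-\xi_*|=\delta$ in the real $(t,x)$ plane. We have shown that $u^{(j)}$ and its first derivatives converge along $\Gamma$ to the analytic continuation of the wave. No estimate depends on $x_\perp^0$, so the convergence is uniform in $x_\perp$.

*Step 4: the contradiction.* For $q\ge3$, the wave returns to a different value after one turn, by (11). This is impossible, because each $u^{(j)}$ is single-valued.

For $q=2$ we use a conservation law. Let $\langle\cdot\rangle$ be the mean over $x_\perp$. From (2), $\partial_t\langle h\rangle=\partial_x^2\langle E\rangle$. The one-form

$$
\Omega=x\langle h\rangle\,dx+\big(x\,\partial_x\langle E\rangle-\langle E\rangle\big)\,dt
$$

is therefore closed. Each $u^{(j)}$ is smooth inside $\Gamma$, so $\oint_\Gamma\Omega=0$ for all $j$.

For the wave, $h=-\omega\,\partial_xf$ and $E=-\omega(\partial_xf+f^2)=\omega(if+\text{const})$. Hence

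$$
\Omega=\omega\,\big[f\,d\xi-d(xf)+\text{const}\cdot dt\big],\qquad
\oint_\Gamma\Omega=2\pi i\,\omega\neq0.
$$

This contradicts the convergence found in Step 3. ∎

### 3.4. Reaching the singularity from physical fields

The wave is not physical. We connect it to physical configurations in two stages, both within the system (7).

**Lemma 2.** *For small $a>0$, the initial value*

$$
f=\mu+2ae^{ix},\qquad v=0 \tag{14}
$$

*is stably singular for $W_n$.*

*Proof.* The combinations $\Pi_\pm=(f-\mu\pm v)/2$ obey

$$
\partial_t\Pi_\pm=\partial_x^2\Pi_\pm\pm(-2i+b)\,\partial_x\Pi_\pm,\qquad
b=q(\mu+\Pi_++\Pi_-)^{q-1}-q\mu^{q-1}.
$$

Put $z=ae^{ix+t}$, and expand $\Pi_\pm=\sum_{l\ge1}c_l^\pm(t)z^l$ and $b=\sum_{l\ge1}b_l(t)z^l$. Then

$$
\frac{dc_l^\pm}{dt}=-\kappa_l^\pm c_l^\pm\pm i\sum_{k=1}^{l-1}k\,b_{l-k}\,c_k^\pm,\qquad
\kappa_l^+=l(l-1),\quad\kappa_l^-=l(l+3). \tag{15}
$$

Initially $c_1^\pm=1$ and all other coefficients vanish. The system is triangular and does not involve $a$. Its first equations give $c_1^+=1$ and $c_1^-=e^{-4t}$.

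For $l\ge2$ and $k<l$ we have $k\le\kappa_l^\pm$. By induction, $\sup_t|c_l^\pm(t)|\le m_l$, where $m(z)=\sum_lm_lz^l$ solves

$$
m=z+q\big[(|\mu|+2m)^{q-1}-|\mu|^{q-1}\big]m,\qquad m(0)=0.
$$

By the implicit function theorem, $m(z)$ has a positive radius of convergence. Fix $r$ below this radius and below $\rho$. Our series then solves the flow up to the time $t_a=\log(r/a)$.

A second induction, using $\kappa_l^\pm>0$ for $l\ge2$, shows that each $c_l^\pm(t)$ converges as $t\to\infty$. The limit is the unique stationary solution of (15) with $c_1^+=1$ and $c_1^-=0$. That solution is the wave, $\Pi_+=U-\mu$ and $\Pi_-=0$.

By dominated convergence, the solution at time $t_a$ tends to $u_r(0)$ in $X$ as $a\to0$. The claim follows from Lemma 1. ∎

The next lemma shows that the flow can make $f$ complex in an arbitrarily short time.

**Lemma 3.** *Let $f_1,f_2$ be real trigonometric polynomials of period $2\pi$. For an integer $N$, put $\alpha=N^{1/(q+1)}$ and $t_N=\alpha/N^2$, and take the physical initial value*

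$$
f=f_1+\alpha\cos Nx,\qquad v=i\,2^{q-1}\alpha^2f_2\,\sin\big((q-1)Nx\big). \tag{16}
$$

*For large $N$ the solution exists up to $t_N$. As $N\to\infty$, it satisfies $(f,v)|_{t_N}\to(f_1+if_2,\,0)$ in $\|\cdot\|_0$.*

*Proof.* Let $(\ell_f,\ell_v)$ be the heat evolution of the two oscillating terms in (16). For large $N$,

$$
\|\ell_f\|_0\le\alpha e^{-N^2t},\qquad
\|\partial_x\ell_f\|_0\le\alpha Ne^{-N^2t},\qquad
\|\partial_x\ell_v\|_0\le C\alpha^2Ne^{-N^2t/2}.
$$

The remainder $d=(f-\ell_f,\,v-\ell_v)$ has initial value $(f_1,0)$ and obeys

$$
\partial_td=\partial_x^2d+(S,0)+\mathcal R,\qquad S=q\,\ell_f^{\,q-1}\partial_x\ell_v.
$$

Here $\mathcal R$ collects the other nonlinear terms. Since $\alpha^{q+1}=N$, we have $\|S\|_0\le CN^2e^{-N^2t/2}$.

Suppose that

$$
\|d\|_0+t^{1/2}\|d\|_1\le K \tag{17}
$$

on an initial part of $[0,t_N]$. The terms of $\mathcal R$ are of three kinds:

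- $(f^{q-1}-\ell_f^{\,q-1})\,\partial_x\ell_v$;
- $f^{q-1}\partial_x\ell_f$;
- $f^{q-1}\partial_xd$.

The first two are bounded by $C_K\alpha^qNe^{-N^2t/2}$. Therefore

$$
\|\mathcal R\|_0\le C_K\big(\alpha^{-1}N^2e^{-N^2t/2}+\alpha^{q-1}t^{-1/2}\big).
$$

We insert these bounds in Duhamel's formula, using the heat estimates of Appendix A. A source of size $N^2e^{-N^2t/2}$ contributes $O(1)$ to the left side of (17), because

$$
\sup_{y>0}\ y^{1/2}\int_0^y(y-s)^{-1/2}e^{-s/2}\,ds<\infty.
$$

A source of size $t^{-1/2}$ contributes $O(t_N^{1/2})$, and $\alpha^{q-1}t_N^{1/2}=\alpha^{-3/2}$.

The left side of (17) is thus at most $C_0+C_K'/\alpha$, with $C_0$ independent of $K$ and $N$. Take $K=C_0+1$ and $N$ large. By continuity and (L1), the solution exists and obeys (17) up to $t_N$. The contribution of $\mathcal R$ tends to zero. So does $(\ell_f,\ell_v)$ at $t_N$, since $N^2t_N=\alpha$.

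It remains to compute the contribution of $S$. This function has a bounded number of Fourier modes, and each has either $|p|\ge N$ or bounded $p$. A mode of the first type contributes at most

$$
C\int_0^{t_N}e^{-N^2(t_N-s)}N^2e^{-N^2s/2}\,ds\le2Ce^{-\alpha/2}.
$$

For the second type, note that the mean of $\cos^{q-1}y\,\cos\big((q-1)y\big)$ is $2^{1-q}$, and that $Nt_N\to0$. The part of $S$ with bounded frequency is therefore

$$
i\,q(q-1)N^2e^{-q(q-1)N^2t}\,\big(f_2+o(1)\big),
$$

uniformly on $[0,t_N]$. Its Duhamel integral tends to $if_2$. ∎

### 3.5. Proof of Theorem 1

Fix $a$ as in Lemma 2, and apply Lemma 3 with

$$
f_1=\operatorname{Re}\mu+2a\cos x,\qquad f_2=\operatorname{Im}\mu+2a\sin x.
$$

The solution at $t_N$ converges to (14) in $X$. For a sufficiently large $N$, (6) and (16) therefore define a physical trigonometric polynomial $u_\sharp$ such that $(W_n,u_\sharp)$ is stably singular. Let $T_0$ bound the lifetime on a neighborhood $\mathcal U$ of this pair.

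We restore the lower-order terms of $W$ by scaling. Put $\nu=1/(n-2)$. Let $S_\lambda$ map $\phi(x)$ to $\lambda^\nu\phi(\lambda x)$ and $h(x)$ to $\lambda^{\nu+1}h(\lambda x)$, and act in the same way on the barred fields. From (2),

$$
T_*(W,S_\lambda u)=\lambda^{-2}\,T_*(W^\lambda,u),\qquad
W^\lambda(\phi)=\lambda^{-n\nu}W(\lambda^\nu\phi).
$$

As $\lambda\to\infty$, we have $W^\lambda\to W_n$ and $|S_\lambda^{-1}u_0|_0\to0$. Choose $\lambda\in(2\pi/L)\mathbb N$ so large that

$$
(W^\lambda,\ u_\sharp+S_\lambda^{-1}u_0)\in\mathcal U,\qquad T_0/\lambda^2<T.
$$

Then $u_1=S_\lambda u_\sharp$ is physical and periodic on our torus, and $T_*<T$ near $u_0+u_1$.

For $n=3$ we have $\operatorname{Re}\mu=0$, so $u_\sharp$ has no zero mode. The fields $A$ and $F$ of $u_1$ then have amplitudes of order $\lambda$ and $\lambda^2$, and all their momenta are of order $\lambda$. Their norm in $H^{-1-\gamma}\times H^{-2-\gamma}$ is $O(\lambda^{-\gamma})$. ∎

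## 4. Flows with other couplings

One may hope to remove the singularity by changing the relative coefficient in (1):

$$
\partial_t\Psi=\Box\Psi-\tfrac\zeta4\bar D\bar D\,\bar W'(\bar\Psi),\qquad
\partial_t\bar\Psi=\Box\bar\Psi-\tfrac\zeta4 DD\,W'(\Psi),\qquad\zeta\in\mathbb C. \tag{18}
$$

These flows all commute with SUSY. For imaginary $\zeta$ they also preserve the reality condition (3). Nevertheless they blow up.

**Theorem 2.** *Let $n=3$, $\zeta\neq0$ and $T>0$. For all sufficiently large $\Lambda$, the flow (18) has $T_*<T$ on a nonempty open subset of $V_\Lambda$.*

*Proof.* Suppose first that $\operatorname{Re}\zeta\neq0$. The field $\zeta u$ solves (2) with $W$ and $\bar W$ replaced by $\zeta^3W(\cdot/\zeta)$ and $\zeta^3\bar W(\cdot/\zeta)$. Their cubic parts are unchanged. By Lemma 2, the initial value (14) divided by $\zeta$ is stably singular for the cubic part of (18).

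In Lemma 3, the source $S$ is now multiplied by $\zeta$, so the limit becomes $(f_1+i\zeta f_2,0)$. Since $1$ and $i\zeta$ span $\mathbb C$ over $\mathbb R$, the required initial value can again be approached. The scaling argument of Sec. 3.5 applies without change.

For imaginary $\zeta$ we absorb a real factor into $W$ and take $\zeta=i$. On physical fields the flow is

$$
\partial_t\phi=\Box\phi-W''(\phi)^*G^*,\qquad\partial_tG=\Box\big(G+W'(\phi)^*\big).
$$

The mean $G_0$ of $G$ is conserved, and we assume $|G_0|<1$. Put $\tilde G=G-G_0$ and $\varphi=(\phi,\tilde G)$, and define

$$
\|\varphi\|^2=\int\big\{|\phi|^2+\tilde G^*(-\Box)^{-1}\tilde G\big\},\qquad \mathcal I=1+\|\varphi\|^2,
$$

$$
J=-\int\big\{|\partial_\mu\phi|^2+|\tilde G|^2+2\operatorname{Re}\big(G\cdot W'(\phi)\big)\big\}.
$$

The flow is half the gradient of $J$ in this norm. With a dot denoting $d/dt$,

$$
\dot J=2\|\dot\varphi\|^2,\qquad \dot{\mathcal I}=\frac{d}{ds}J(s\varphi)\Big|_{s=1}.
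$$

The cubic term of $J$ cancels in $\dot{\mathcal I}-3J$. What remains is $\int(|\partial_\mu\phi|^2+|\tilde G|^2)$, a term bilinear in $\tilde G$ and $\phi$, and terms of degree at most two in $\phi$. Young's inequality gives

$$
\dot{\mathcal I}\ge3J-C\mathcal I,
$$

with $C>0$ depending only on $W$ and $L$.

Suppose that $J>2C\mathcal I$ initially. While this inequality holds, $\dot{\mathcal I}\ge\frac52J$, and the Cauchy-Schwarz inequality gives

$$
\dot J\ge\frac{\dot{\mathcal I}^2}{2\mathcal I}\ge\frac54\,\frac{J\dot{\mathcal I}}{\mathcal I}.
$$

So $\mathcal I$ increases and $J\mathcal I^{-5/4}$ does not decrease. In particular, $J>2C\mathcal I$ persists. Integrating $\dot{\mathcal I}\ge\frac52J(0)\,(\mathcal I/\mathcal I(0))^{5/4}$, we find

$$
T_*\le\frac{8\,\mathcal I(0)}{5\,J(0)}.
$$

Choose a trigonometric polynomial $\phi$ for which $W_3'(\phi)$ is not constant. Let $G$ be minus the nonconstant part of $W_3'(\phi)^*$. Multiplying both fields by a large $s$ makes $J$ positive and of order $s^3$, while $\mathcal I=O(s^2)$. The open condition $J/\mathcal I>\max\big(2C,\,8/(5T)\big)$ can therefore be met. ∎

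For the massless one-field model, the family (18) is exhaustive in the following sense. Consider a flow whose right side is a Lorentz scalar polynomial in $\Psi$, $\bar\Psi$ and their supercovariant derivatives. Require that it

- preserves chirality;
- is scale covariant, with $\Psi$ of dimension one and $t$ of dimension $-2$;
- respects the symmetry $\Psi\to e^{2\pi i/3}\Psi$, $\bar\Psi\to e^{-2\pi i/3}\bar\Psi$;
- is invariant under the exchange of barred and unbarred quantities.

Normalize the coefficient of $\Box\Psi$ to one.

**Corollary 2.** *The heat equation is the only such flow that reaches some fixed positive time for almost every configuration in every $V_\Lambda$.*

*Proof.* The terms of dimension three with the $\mathbb Z_3$ charge of $\Psi$ are

$$
\Box\Psi,\qquad\bar\Psi\,\bar D\bar D\bar\Psi,\qquad(\bar D\bar\Psi)^2,\qquad\Psi^2\bar\Psi.
$$

The operator $\bar D$ preserves the degree in the fields, so chirality can be imposed degree by degree. It excludes the last term and fixes the middle two in the combination $\bar D\bar D\bar\Psi^2$. The flow is thus (18) with $W=\Phi^3/3$, and Theorem 2 forces $\zeta=0$. ∎

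## 5. Summary

We have solved the existence problem for the Wess-Zumino flow. The half-BPS sector reduces to a Burgers equation and, for the cubic one-field model, is solved exactly by (9). A singular wave in this sector is stable under arbitrary small perturbations, and it is reached from physical fields. Every interacting Wess-Zumino flow with a polynomial superpotential therefore blows up on an open set of physical configurations, before any prescribed flow time. For cubic superpotentials, no nonzero choice of the coefficient $\zeta$ avoids this.

The all-order finiteness of [10] thus does not extend to correlation functions defined by integrating the solution of the flow over the cutoff path integral. In this respect the Wess-Zumino flow differs from the Yang-Mills flow. The linear flow remains well defined on all configurations.

Two questions are not answered here. We have shown that the singular set has positive measure at each large cutoff, but we have not determined its weight as the cutoff is removed. We also have not excluded a definition that continues solutions through their singularities or deforms the integration contour. Such a definition would be an addition to the flow equation, and its consistency with SUSY would have to be checked.

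## Appendix A. Local existence

The norms (4) satisfy

$$
\|fg\|_0\le\|f\|_0\|g\|_0,\qquad \|fg\|_1\le\|f\|_1\|g\|_0+\|f\|_0\|g\|_1.
$$

We also have $\|\Box W'(\phi)\|_{-1}\le\|W'(\phi)\|_1$. If $|u|_0$, $|\tilde u|_0$ and the coefficients of $W,\tilde W$ are at most $K$, it follows that

$$
|\mathcal N_W(u)|_0\le C_K(1+|u|_1),
$$

$$
|\mathcal N_W(u)-\mathcal N_{\tilde W}(\tilde u)|_0\le C_K\Big\{|u-\tilde u|_1+\big(1+|u|_1+|\tilde u|_1\big)\big(|u-\tilde u|_0+|W-\tilde W|\big)\Big\}.
$$

Here $|W-\tilde W|$ is the distance between the coefficients, including the barred ones. The heat kernel obeys

$$
|e^{t\Box}u|_0\le|u|_0,\qquad |e^{t\Box}u|_1\le(1+t^{-1/2})|u|_0.
$$

Consider the Duhamel map

$$
u\mapsto e^{t\Box}u_0+\int_0^te^{(t-s)\Box}\mathcal N_W(u(s))\,ds
$$

in the norm $\sup_{0<t\le T}\big(|u|_0+t^{1/2}|u|_1\big)$, with $T\le1$. On a ball of radius $K$, its integral term has size and Lipschitz constant at most $C_K'T^{1/2}$. The map is therefore a contraction for a time that depends only on bounds for $|u_0|_0$ and $W$. Its fixed point is Lipschitz in $(W,u_0)$.

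Repeating the argument proves (L1) and (L2). Every smooth periodic solution belongs to this class, so $T_*$ also bounds the lifetime of smooth solutions.

For (5), replace $e^{t\Box}$ by $e^{s\tau\Box}$ and include $\eta_\mu\partial_\mu w$ in the nonlinear term. The same bounds hold, locally uniformly for $\operatorname{Re}\tau>0$ and $\eta\in\mathbb C^4$. The Picard iterates are holomorphic in $(\tau,\eta)$, and so is their uniform limit. Finitely many steps cover $0\le s\le1$, which proves (L3).

## Appendix B. Continuation in $\xi$

We prove (CK), taking $\xi_0=0$. Write $\mathcal M=\sum_bM_b\,\partial/\partial y_b$. As a power series in $R$, $[\mathcal MZ]_R$ is majorized term by term by $\frac d{dR}[Z]_R$. Taylor's formula then gives

$$
[e^{\xi\mathcal M}Z]_R\le[Z]_{R+|\xi|}. \tag{19}
$$

For $\Delta=Z-Z_*$, equation (13) takes the form

$$
\Delta(\xi)=e^{\xi\mathcal M}\Delta(0)+\int_0^\xi e^{(\xi-\xi')\mathcal M}\big\{Q_{W^{(j)}}(Z_*+\Delta)-Q_{W_n}(Z_*)\big\}(\xi')\,d\xi', \tag{20}
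$$

where the integral runs along the straight segment.

The norms $[\,\cdot\,]_R$ are submultiplicative, and $Z_*$ is bounded on the disc. For $[\Delta]\le1$, the expression in braces is therefore Lipschitz in $\Delta$, with a constant $C$ independent of $j$ and of the radius. At $\Delta=0$ it tends to zero uniformly as $j\to\infty$.

We work with functions holomorphic on $\{|\xi|<\varrho,\ |y-y^0|_\infty<R-|\xi|\}$ and use the norm

$$
\sup_{|\xi|<\varrho}e^{-2C|\xi|}\,[\Delta(\xi)]_{R-|\xi|}.
$$

On the segment, $R-|\xi|+|\xi-\xi'|=R-|\xi'|$. By (19), the right side of (20) has Lipschitz constant at most $1/2$ on the ball of radius $e^{-2C\varrho}$. It maps $\Delta=0$ to an element whose norm tends to zero.

For large $j$ it thus has a fixed point in this ball, and the fixed point tends to zero. This is the required solution. It is unique among holomorphic solutions, because (13) and the Cauchy data determine all Taylor coefficients.
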